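\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{observation}[definition]{Observation}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{\bf\Large A short proof of Liu's theorem on hypergraphs without non-trivial intersecting subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(\vec a,d)$-$\Delta$-system is obtained by cutting a $k$-set into parts of sizes $a_1,\ldots,a_p$ and adding $d$ edges, each of which replaces one part by new vertices, so that every part is replaced at least once. Liu proved that for $k>p\ge 2$, $d\ge p$ and large $n$, the full star is the unique largest $k$-graph on $n$ vertices with no such system. This settled a conjecture of Mubayi and Verstra\"ete on non-trivial intersecting subgraphs.

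We prove Liu's theorem by a short double counting argument that uses neither F\"uredi's homogeneous subgraph theorem, nor the Kruskal--Katona theorem, nor stability. The proof works for $n\ge 9\cdot 2^kk^4d^3$, and it gives the Mubayi--Verstra\"ete conjecture for $n\ge 9k^6d^3$.
\end{abstract}

\section{Introduction}
Let $[n]=\{1,\ldots,n\}$. A $k$-graph on $[n]$ is a family $\cH\subset\binom{[n]}{k}$, whose members are called edges. Its shadow $\partial\cH$ consists of the $(k-1)$-sets lying in some edge. We abbreviate $E\setminus\{v\}$ and $E\cup\{v\}$ to $E-v$ and $E+v$. A star is a $k$-graph whose edges share a vertex, and a full star is a star with $\binom{n-1}{k-1}$ edges.

A hypergraph is non-trivial $t$-wise-intersecting if any $t$ of its edges have a common vertex while the intersection of all its edges is empty. For $t=2$ it is called non-trivial intersecting. A $d$-simplex is a non-trivial $d$-wise-intersecting hypergraph with $d+1$ edges.

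Chv\'atal \cite{CH74} conjectured that for $k>d\ge 2$ and $n\ge (d+1)k/d$ no $k$-graph without a $d$-simplex is larger than a full star. Frankl and F\"uredi \cite{FF87} proved this for large $n$, and Mubayi and Verstra\"ete \cite{MV05} proved it for $d=2$. Recent preprints of Huang \cite{HU26} and of Wu and Feng \cite{WF26} establish the whole conjecture and its simplex-cluster strengthening, respectively. All of these results need $d<k$. For larger $d$ the following was proposed.

\begin{conjecture}[Mubayi and Verstra\"ete \cite{MV05}]\label{CONJ}
If $d\ge k\ge 4$ and $n$ is large, then the full stars are the only largest $k$-graphs on $[n]$ having no non-trivial intersecting subgraph with $d+1$ edges.
\end{conjecture}

Liu \cite{LIU20} proved Conjecture \ref{CONJ} by finding a subgraph of a prescribed shape.

\begin{definition}
Let $d\ge p\ge 2$, and let $\vec a=(a_1,\ldots,a_p)$ be positive integers with sum $k$.
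\begin{itemize}
\item[(1)] An $\vec a$-partition of a $k$-set is a partition into parts $A_1,\ldots,A_p$ with $|A_i|=a_i$.
\item[(2)] An $(\vec a,d)$-$\Delta$-system consists of a $k$-set $E$, with an $\vec a$-partition $A_1,\ldots,A_p$, and the $k$-sets $(E\setminus A_i)\cup B_i^j$ for $i\in[p]$ and $j\in[b_i]$. Here $b_1,\ldots,b_p$ are positive integers with sum $d$, and the $d$ sets $B_i^j$ are disjoint from $E$ and from each other.
\end{itemize}
\end{definition}

Any $p-1$ edges of such a system contain a common part $A_i$, and each part is missed by some edge. This gives the link with Conjecture \ref{CONJ}.

\begin{observation}[Liu \cite{LIU20}]\label{OBS}
For $p\ge 3$, the $d+1$ edges of an $(\vec a,d)$-$\Delta$-system are non-trivial $(p-1)$-wise-intersecting.
\end{observation}

The purpose of this note is to give a short proof of the main theorem of \cite{LIU20}, which we state with an explicit threshold. The case $d=p$ is due to F\"uredi and \"Ozkahya \cite{FO11}. Put
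\[
M(\vec a)=\sum_{a\in\{a_1,\ldots,a_p\}}\binom{k-1}{a-1}\le 2^{k-1},
\]
where a repeated value of $a$ is counted once.

\begin{theorem}\label{THM-main}
Let $k>p\ge 2$ and $d\ge p$, let $\vec a=(a_1,\ldots,a_p)$ be positive integers with sum $k$, and let $n\ge 18k^4d^3M(\vec a)$. If $\cH\subset\binom{[n]}{k}$ has no $(\vec a,d)$-$\Delta$-system, then $|\cH|\le\binom{n-1}{k-1}$, and equality forces $\cH$ to be a star.
\end{theorem}

\textbf{Remark:} Liu asked how small the threshold for $n$ can be. His proof relies on F\"uredi's homogeneous subgraph theorem \cite{FU83}, whose proof gives a constant doubly exponential in $k$ (see \cite{KU25}). Our threshold is at most $9\cdot 2^kk^4d^3$. We do not claim that it is close to optimal.

Taking $\vec a=(k-p+1,1,\ldots,1)$, for which $M(\vec a)\le\binom{k}{p-1}$, and using Observation \ref{OBS}, we obtain the following.

\begin{theorem}\label{THM-nontrivial}
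Let $k>p\ge 3$, $d\ge p$ and $n\ge 18k^4d^3\binom{k}{p-1}$. Then the full stars are the only largest $k$-graphs on $[n]$ having no non-trivial $(p-1)$-wise-intersecting subgraph with $d+1$ edges. In particular, Conjecture \ref{CONJ} holds for $n\ge 9k^6d^3$.
\end{theorem}

Liu's stability theorem is not needed for Theorem \ref{THM-main}, but it follows quickly from the same count.

\begin{theorem}[Liu \cite{LIU20}]\label{THM-stability}
Let $k,p,d,\vec a$ be as in Theorem \ref{THM-main}, and let $\delta>0$. There is $\epsilon>0$ such that, for all large $n$, every $\cH\subset\binom{[n]}{k}$ with no $(\vec a,d)$-$\Delta$-system and at least $(1-\epsilon)\binom{n-1}{k-1}$ edges has a vertex that is missed by at most $\delta n^{k-1}$ edges.
\end{theorem}

The proof in \cite{LIU20} follows the delta-system method of \cite{FF87,FO11}. It decomposes $\cH$ into homogeneous subgraphs, classifies their intersection patterns, deduces stability, and then excludes three kinds of deviation from a star. From these papers we keep the weight function $\omega$ defined below. We also keep the greedy embedding of Lemma \ref{LEM-greedy} and the idea of partitioning an edge according to its $(k-1)$-subsets of small degree, with distinct representatives for singleton parts (compare \cite[Lemmas 3.1 and 3.9]{LIU20}).

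What is new is that we work in $\cH$ itself and single out the \emph{bad} sets, those whose links have covering number at least $2$ but bounded. An elementary count shows that few edges through a bad set are exceptional. On the other hand, no $(k-1)$-set containing a bad set lies in a non-exceptional edge of small weight. These unused $(k-1)$-sets more than pay for the exceptional edges, so the exact bound comes out at once.

Section 2 contains three lemmas, and Section 3 derives Theorems \ref{THM-main} and \ref{THM-stability} from them. The proof of Theorem \ref{THM-main} quotes no outside result.

\section{Lemmas}
From now on $k,p,d,\vec a$ are as in Theorem \ref{THM-main}, and $\cH\subset\binom{[n]}{k}$ has no $(\vec a,d)$-$\Delta$-system. We may assume that $a_1\ge\cdots\ge a_p$. Then $a_1\ge 2$, because $k>p$. Put $s=kd$, so that $s\ge 6$.

For $S\subset[n]$ with $|S|<k$, let $\deg(S)$ be the number of edges containing $S$. A \emph{cover} of $S$ is a subset of $[n]\setminus S$ that meets all these edges, and $\tau(S)$ is the least size of a cover. If $|S|=k-1$, then $\tau(S)=\deg(S)$.

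\begin{definition}
Let $E\in\cH$.
\begin{itemize}
\item[(1)] A vertex $v\in E$ is light (in $E$) if $\deg(E-v)\le s$.
\item[(2)] A block of $E$ is a set $A\subset E$ with $|A|\in\{a_1,\ldots,a_p\}$. It is free if $\tau(E\setminus A)>s$.
\item[(3)] A substitute for a block $A$ is a set $B$, disjoint from $E$, with $(E\setminus A)\cup B\in\cH$.
\end{itemize}
\end{definition}

The first lemma is the only place where the forbidden subgraph is used.

\begin{lemma}\label{LEM-greedy}
No edge has an $\vec a$-partition in which some part is free and the non-free parts have pairwise disjoint substitutes.
\end{lemma}
\begin{proof}
Suppose that $E$ has such a partition, and fix substitutes for the non-free parts as in the statement. Let $A$ be a free part, and suppose that fewer than $d$ substitutes have been chosen so far. Together with $A$ they contain at most $kd=s$ vertices, so they do not form a cover of $E\setminus A$. Hence $A$ has a substitute disjoint from all of them. We can therefore choose one substitute for each free part, and then $d-p$ more for one free part. The result is an $(\vec a,d)$-$\Delta$-system, a contradiction.
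\end{proof}

\begin{definition}
A set $S$ is bad if $k-|S|\in\{a_1,\ldots,a_p\}\setminus\{1\}$ and $2\le\tau(S)\le s$. An edge $E$ containing a bad set $S$ is typical for $S$ if the block $E\setminus S$ has a substitute and contains exactly one light vertex. An edge is exceptional if it contains a bad set for which it is not typical.
\end{definition}

\begin{lemma}\label{LEM-count}
If $S$ is a bad set of size $k-a$, then all but at most $3s^2\binom{n-k+a}{a-2}$ of the edges containing $S$ are typical for $S$.
\end{lemma}
\begin{proof}
Fix a cover $C$ of $S$ with $|C|\le s$. Since $\tau(S)\ge 2$, for each $c\in C$ we can fix an edge $F_c\supset S$ with $c\notin F_c$.

Let $E\supset S$ be an edge, let $A=E\setminus S$, and pick $c\in A\cap C$. Suppose that no vertex of $A-c$ is light or lies in $C\cup F_c$. Then $F_c\setminus S$ is a substitute for $A$. Moreover, $E-c$ contains $S$ and misses $C$, so every edge containing $E-c$ has its remaining vertex in $C$. Thus $c$ is light, and $E$ is typical for $S$.

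So if $E$ is not typical, then some $x\in A-c$ is light or lies in $C\cup F_c$. There are at most $s$ choices for $c$ and at most $\binom{n-k+a}{a-2}$ choices for $A-c-x$. These determine $E-x$. There are then at most $s$ choices of $x$ for which $x$ is light, and at most $s+k\le 2s$ choices with $x\in C\cup F_c$.
\end{proof}

The \emph{weight} of an edge $E$ is
\[
\omega(E)=\sum_{v\in E}\frac{1}{\deg(E-v)}.
\]
Each $(k-1)$-set contributes at most $1$ in total to the weights of the edges containing it. Hence
\begin{equation}\label{EQ-weight}
\sum_{E\in\mathcal{G}}\omega(E)\le|\partial\mathcal{G}|\qquad\text{for every }\mathcal{G}\subset\cH .
\end{equation}
The last lemma says that a non-exceptional edge of small weight looks like an edge of a star.

\begin{lemma}\label{LEM-small}
Let $E\in\cH$ be non-exceptional with $\omega(E)<1+1/s$. Then
\begin{itemize}
\item[(1)] $E$ has exactly one light vertex $c=c(E)$, and $\deg(E-c)=1$;
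\item[(2)] no block containing $c$ has a substitute, and $E$ contains no bad set.
\end{itemize}
\end{lemma}
\begin{proof}
We first note the following.
\begin{itemize}
\item[$(*)$] A non-free block $A$ either contains a vertex $v$ with $\deg(E-v)=1$, or has a substitute and contains exactly one light vertex.
\end{itemize}
Indeed, let $S=E\setminus A$. If $S$ has a cover $\{v\}$, then $v\in A$ and $\deg(E-v)=1$. Otherwise $2\le\tau(S)\le s$, and the second alternative holds. For $|A|=1$ this is because $\tau(S)=\deg(S)$, and for $|A|\ge 2$ it is because $S$ is bad and $E$ is typical for it.

Write $E=\{v_1,\ldots,v_k\}$ so that the degrees $m_i=\deg(E-v_i)$ are non-decreasing. The light vertices then form an initial segment. Since $i/m_i\le\omega(E)<1+1/s$, we have $m_i>i-i/(s+1)>i-1$, that is, $m_i\ge i$.

Suppose that $m_1\ge 2$, so that every non-free block satisfies the second alternative of $(*)$. Cut the sequence $v_1,\ldots,v_k$ into consecutive intervals $A_1,\ldots,A_p$ of sizes $a_1\ge\cdots\ge a_p$. There are two cases.
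\begin{itemize}
\item Some non-free part $A_j$ has size at least $2$. Then $A_j$ has a substitute, and it contains both a light and a non-light vertex. So each earlier part has at least two light vertices, and each later part has none. By $(*)$, all parts other than $A_j$ are free.
\item All non-free parts are singletons. Then $A_1$ is free. As $\{v_i\}$ has $m_i-1\ge i-1$ substitutes, we can pick distinct substitutes for the non-free parts, in increasing order of $i\ge 3$.
\end{itemize}
Both cases contradict Lemma \ref{LEM-greedy}. Hence $m_1=1$, and $\omega(E)<1+1/s$ forces $m_2>s$. This proves (1), with $c=v_1$.

By $(*)$, every block avoiding $c$ is free. A block containing $c$ is thus a part of an $\vec a$-partition whose other parts are free, so by Lemma \ref{LEM-greedy} it has no substitute. Finally, if $S\subset E$ were bad, then $E$ would be typical for $S$, so $E\setminus S$ would contain $c$ and have a substitute. This proves (2).
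\end{proof}

\section{Proofs}
We begin with the exact result.

\begin{proof}[Proof of Theorem \ref{THM-main}]
Partition $\cH$ into
\begin{align*}
\cX&=\{E\in\cH: E\text{ is exceptional}\},\\
\cW&=\{E\in\cH\setminus\cX:\omega(E)\ge 1+1/s\},\\
\cR&=\{E\in\cH\setminus\cX:\omega(E)<1+1/s\},
\end{align*}
and let $y=\binom{n}{k-1}-|\partial\cR|$.

Let $S$ be a bad set of size $k-a$. By Lemma \ref{LEM-small}(2), none of the $\binom{n-k+a}{a-1}$ sets of size $k-1$ containing $S$ lies in $\partial\cR$. A $(k-1)$-set has $\binom{k-1}{a-1}$ subsets of size $k-a$, so there are at most $y\binom{k-1}{a-1}\big/\binom{n-k+a}{a-1}$ bad sets of this size. Summing the bound of Lemma \ref{LEM-count} over all bad sets gives
\begin{equation}\label{EQ-X}
|\cX|\le\sum_{a\in\{a_1,\ldots,a_p\}}3s^2\,\frac{a-1}{n-k+2}\binom{k-1}{a-1}\,y\le\frac{y}{6s},
\end{equation}
where the last step holds because $n-k+2\ge 18s^3(k-1)M(\vec a)$.

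Next we bound $y$ in terms of $|\cX|$. Put
\[
\lambda=1+\frac{k-1}{n-k+1}\le 1+\frac{1}{2s},\qquad
\eta=\binom{n-1}{k-1}-|\cH|,\qquad z=|\cX|+\eta ,
\]
so that
\[
\binom{n}{k-1}=\lambda\binom{n-1}{k-1}=\lambda\bigl(|\cR|+|\cW|+z\bigr).
\]
Every $(k-1)$-set has degree at most $n-k+1$, so Lemma \ref{LEM-small}(1) gives $\omega(E)\ge\lambda$ for $E\in\cR$. Applying \eqref{EQ-weight} to $\cR\cup\cW$ and to $\cR$, we get
\[
\lambda|\cR|+\Bigl(1+\frac1s\Bigr)|\cW|\le\binom{n}{k-1}
\qquad\text{and}\qquad
\lambda|\cR|\le\binom{n}{k-1}-y .
\]
The first inequality says that $(1+1/s-\lambda)|\cW|\le\lambda z$, whence $z\ge 0$ and $|\cW|\le(2s+1)z$. The second then says that
\[
y\le\lambda(|\cW|+z)\le\Bigl(1+\frac1{2s}\Bigr)(2s+2)z\le 3sz .
\]
With \eqref{EQ-X} this yields $|\cX|\le z/2$. Therefore $|\cX|\le\eta$ and $z\le 2\eta$, and so
\begin{equation}\label{EQ-main}
0\le|\cH\setminus\cR|=|\cX|+|\cW|\le(4s+3)\eta .
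\end{equation}
In particular $\eta\ge 0$, which is the required bound.

Suppose now that $\eta=0$. We finish with a known exchange argument (see, for example, \cite[Lemma 3.5]{HU26}). By \eqref{EQ-main} we have $\cH=\cR$. Since $\lambda|\cH|=\binom{n}{k-1}$, it follows from \eqref{EQ-weight} that every edge has weight exactly $\lambda$. Hence $\deg(E-x)=n-k+1$ whenever $E\in\cH$ and $x\in E-c(E)$.

Take an edge $E$, and let $c=c(E)$, $x\in E-c$ and $u\notin E$. Then $E'=E-x+u$ is an edge. The set $E-c+u$ is not an edge and contains $E'-c$, so $\deg(E'-c)<n-k+1$, and thus $c(E')=c$. Every $k$-set containing $c$ is reached from $E$ by repeating such exchanges. So $\cH$ contains the full star at $c$, and being of the same size it equals that star.
\end{proof}

For stability we use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{LO93}: if an $r$-graph $\cU$ has $\binom{x}{r}$ edges, where $x\ge r$ is real, then $|\partial\cU|\ge\binom{x}{r-1}$. We apply it in the same way as in \cite{LIU20}.

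\begin{proof}[Proof of Theorem \ref{THM-stability}]
Keep the notation above. We may assume that $\delta<1$, and we take $\epsilon=\delta/(12sk)$. Since $\eta\le\epsilon\binom{n-1}{k-1}$, inequality \eqref{EQ-main} gives $|\cR|\ge(1-6s\epsilon)\binom{n-1}{k-1}$.

For $c\in[n]$ let $\cU_c=\{E-c: E\in\cR,\ c(E)=c\}$. We claim that the shadows $\partial\cU_c$ are pairwise disjoint. Let $E\in\cR$, and let $S\subset E-c(E)$ have size $k-a_1$. By Lemma \ref{LEM-small}(2) the block $E\setminus S$ has no substitute, so it is a cover of $S$ and $\tau(S)\le s$. As $S$ is not bad, $\tau(S)=1$. Any cover $\{v\}$ of $S$ has $v\in E$ and $\deg(E-v)=1$, so $v=c(E)$. Thus $S$ determines $c(E)$, and the claim follows because $k-a_1\le k-2$.

For each nonempty $\cU_c$ write $|\cU_c|=\binom{x_c}{k-1}$ with $x_c\ge k-1$, and let $x=x_w$ be the largest of these numbers. By the Kruskal--Katona theorem and the claim,
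\[
|\cR|=\sum_c|\cU_c|\le\frac{x-k+2}{k-1}\sum_c|\partial\cU_c|\le\frac{x-k+2}{k-1}\binom{n}{k-2}.
\]
Hence $x\ge(1-6s\epsilon-o(1))n$ as $n\to\infty$. So $w$ lies in at least $\binom{x}{k-1}\ge(1-6sk\epsilon-o(1))\binom{n-1}{k-1}$ edges. Since $|\cH|\le\binom{n-1}{k-1}$, for large $n$ at most $\delta n^{k-1}$ edges miss $w$.
\end{proof}

\end{document}
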